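\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\gr}{\mathfrak{gr}}
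\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Conf}{Conf}

\title{Whitehouse representations for all wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary finite group $\Gamma$, we lift a family of Eulerian representations of $\Gamma\wr S_n$ to $\Gamma\wr S_{n+1}$. Both families are generated by explicit idempotents, and both occur in the cohomology of orbit configuration spaces of rational homology spheres. This extends work of Whitehouse ($|\Gamma|=1$) and Brauner ($|\Gamma|=2$); the idempotents for the lifts are new already in Type $B$. For cyclic $\Gamma$ we also describe the lifts by colored descents and by a Varchenko--Gelfand filtration. We determine exactly when the lifts add up to a permutation representation, and deduce that only cyclic groups admit such descriptions for every $n$.
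\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of a subgroup \emph{lifts} to the ambient group if it is the restriction of a representation of that group. Throughout, $\Gamma$ is a finite group of order $r$, we write $W_n:=\Gamma\wr S_n$, and coefficients are rational. We aim to (1) split $\Q[W_n]$ into pieces that lift to $W_{n+1}$, (2) realize the pieces and their lifts by idempotents and by cohomology, and (3) decide for which $\Gamma$ the other features of the known cases $r\le 2$ survive.

\subsection{Motivation from Types $A$ and $B$}
For a finite subgroup $H$ of a group, put $\W_H:=\frac1{|H|}\sum_{h\in H}h$. Whitehouse \cite{Wh} lifted the Eulerian representations of $S_n$ to $S_{n+1}$ by multiplying the Eulerian idempotents by $\W_H$, with $H$ generated by an $(n+1)$-cycle. Early--Reiner \cite{ER} identified her lifts with the cohomology of $\Conf_{n+1}(SU_2)/SU_2$. Moseley--Proudfoot--Young \cite{MPY}, building on Moseley \cite{Mo}, described that cohomology by a filtration of Varchenko--Gelfand type.

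Brauner \cite{Br} treated $\Gamma=\{\pm1\}$, where $W_n=B_n$. Let $\Y^1_{n+1}$ and $\Y^3_{n+1}$ be the spaces of $(n+1)$-tuples of points in distinct $\Gamma$-orbits of $U(1)$ and of $SU_2$, up to left translation. Normalizing one point to be the identity gives $W_n$-spaces $\ZZ_n^1$ and $\ZZ_n^3$. Her main theorem \cite[Thm.~1.1]{Br} says that
\begin{align}
G_n^{(n-k)}\cong H^{2k}\ZZ^3_n&\cong\gr(H^*\ZZ^1_n)_k &&\text{as $B_n$-representations},\label{eq:B1}\\
H^{2k}\Y^3_{n+1}&\cong\gr(H^*\Y^1_{n+1})_k &&\text{as $B_{n+1}$-representations},\label{eq:B2}
\end{align}
and that \eqref{eq:B2} lifts \eqref{eq:B1}. Here $G_n^{(k)}$ is generated by a sum $\fg_k$ of Vazirani's idempotents in the Mantaci--Reutenauer algebra. In \cite[\S6.4]{Br} she asks for idempotents generating the lifts, a combinatorial description of the span of the $\fg_k$, a tree space interpretation, and an extension to $G(r,1,n)=\Z_r\wr S_n$.

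Since then, Bastidas--Brauner--Saliola \cite{BBS} have constructed primitive idempotents in the Mantaci--Reutenauer algebra of any $\Gamma$, and suggested that they may be related to other orbit configuration spaces. Berget \cite{Be} and Crowley--Proudfoot \cite{CP} generalize the top Whitehouse representation in a different direction, through internal zonotopal algebras. We know of no earlier extension of \eqref{eq:B1}--\eqref{eq:B2} to any group of order $r\geq3$.

\subsection{The wreath product analog}
Most finite groups do not act freely on a sphere, so there is no space $\Y^3_{n+1}$ in general. We replace $SU_2$ by a rational homology sphere, and we replace the quotient by $SU_2$ with the even part of the cohomology.

Let $M$ be a closed smooth manifold of odd dimension $d\ge3$ that has the rational homology of $\mathbb S^d$ and carries a free smooth action of $\Gamma$. By Cooper--Long \cite[Thm.~1.1]{CL}, such an $M$ exists for every $\Gamma$, with $d=3$. Fix a point $*\in M$, and consider the orbit configuration spaces
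\[
\X_{n+1}:=\Conf^\Gamma_{n+1}(M),\qquad \ZZ_n:=\Conf_n^\Gamma(M\setminus *\Gamma)\subset\X_{n+1}.
\]
In \S\ref{sec:lifts} we write down orthogonal idempotents $\fg_0,\dots,\fg_n$ in the Mantaci--Reutenauer algebra, which are Brauner's when $r=2$, and one further idempotent $\fw\in\Q[W_{n+1}]$. Put
\[
G_n^{(k)}:=\Q[W_n]\fg_k,\qquad F_{n+1}^{(k)}:=\Q[W_{n+1}]\fw\fg_k .
\]

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any finite group, and let $M$ be as above. The elements $\fw\fg_0,\dots,\fw\fg_n$ are orthogonal idempotents. For $0\le k\le n$ there is an isomorphism of $W_n$-representations
\[
G_n^{(n-k)}\cong H^{(d-1)k}\ZZ_n,
\]
and it lifts to an isomorphism of $W_{n+1}$-representations
\[
F_{n+1}^{(n-k)}\cong H^{(d-1)k}\X_{n+1}.
\]
Restriction $H^{\mathrm{even}}\X_{n+1}\to H^*\ZZ_n$ is a ring isomorphism. If $\Gamma\le SU_2=M$, then $H^{\mathrm{even}}\X_{n+1}\cong H^*\Y^3_{n+1}$ as graded rings with $W_{n+1}$-action.
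\end{theorem}

For cyclic groups the rest of the Type $A$ picture holds as well. Let $\des$ be Steingr\'imsson's descent number \cite{St}, recalled in \S\ref{sec:cox}. Moynihan's colored Eulerian idempotents $\fd_k$ \cite{My} are defined by
\begin{equation}\label{eq:moy}
\sum_{k=0}^n(rj+1)^k\,\fd_k=\sum_{w\in W_n}\binom{j+n-\des(w)}{n}w\qquad(j\ge0).
\end{equation}

\begin{theorem}\label{thm:cyclic}
Let $\Gamma=\Z_r\le U(1)\le SU_2$, so that $W_n=G(r,1,n)$. Let $c\in W_{n+1}$ be the Coxeter element \eqref{eq:cox}.
\begin{enumerate}
\item One unit of $\Q[W_n]$ conjugates every $\fg_k$ to $\fd_k$. The $\fd_k$ commute with $\W_{\langle c\rangle}$, and $F_{n+1}^{(k)}\cong\Q[W_{n+1}]\W_{\langle c\rangle}\fd_k$.
\item For the filtration by colored cyclic Heaviside functions, there is a $W_{n+1}$-equivariant ring isomorphism $\gr(H^*\Y^1_{n+1})\cong H^*\Y^3_{n+1}$ doubling degrees. In particular $F_{n+1}^{(n-k)}\cong\gr(H^*\Y_{n+1}^1)_k$.
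\end{enumerate}
\end{theorem}

One would like Theorem~\ref{thm:cyclic} for every $\Gamma$. Either part makes $F_{n+1}:=\bigoplus_kF^{(k)}_{n+1}$ a permutation representation, and our third theorem says exactly when this is possible.

\begin{theorem}\label{thm:sharp}
For a finite group $\Gamma$ and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F_{n+1}$ is a permutation representation.
\item[(b)] There are a subgroup $H\le W_{n+1}$ and a complete family of orthogonal idempotents $\fe_0,\dots,\fe_n\in\Q[W_n]$, commuting with $\W_H$, such that $F^{(k)}_{n+1}\cong\Q[W_{n+1}]\W_H\fe_k$ for all $k$.
\item[(c)] $\Gamma\cong\Gamma'\times\Z_s$ for some $s\geq 1$ and some group $\Gamma'$ of order prime to $n+1$.
\end{enumerate}
In particular, these conditions hold for every $n$ if and only if $\Gamma$ is cyclic.
\end{theorem}

For every $\Gamma$ we also obtain
\begin{itemize}
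\item a recursion relating the two families (Corollary~\ref{cor:rec});
\item a product formula for the characters of the lifts (Theorem~\ref{thm:char}); and
\item for $r\ge2$, a description of $F^{(0)}_{n+1}$ in terms of $\Gamma$-symmetric trees (Proposition~\ref{prop:tree}).
\end{itemize}
This answers the four questions of \cite{Br}, the second one up to conjugation.

Our main tool is the subalgebra $\fk$ of $\Gamma$-invariants in a free Lie algebra: the lifts are the coinvariants of its symmetric powers. For trivial $\Gamma$ these coinvariants form the known Hodge decomposition of the space of cyclic words; see \cite{Lo,BRZ}. Our topological arguments adapt those of \cite{Br,ER,Mo,MPY,To}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:back} fixes conventions for wreath products and free Lie algebras.
\item Section~\ref{sec:lifts} constructs the idempotents and the lifts, and computes their characters.
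\item Section~\ref{sec:d3} treats the case $d\ge3$ and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:d1} treats the case $d=1$ and proves Theorems~\ref{thm:cyclic} and~\ref{thm:sharp}.
\item Section~\ref{sec:trees} gives the connection to trees and lists some open questions.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Wreath products}
Write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,1,\dots,n\}$. For a finite set $I$, let $W_I$ be the group of permutations of $I\times\Gamma$ that commute with right multiplication by $\Gamma$. We take $W_n=W_{[n]}$ and $W_{n+1}=W_{[n]_0}$, so $W_n$ is the stabilizer of $(0,1)$. A statement about $W_N$ applies to any index set of size $N$. Let $P_N=\Q[[N]\times\Gamma]$ be the permutation representation, and let $\overline P_N\subset P_N$ be the subspace with coefficient sum zero.

Suppose that $i$ lies in a cycle of length $m$ of the permutation of $I$ induced by $w\in W_I$. Then $w^m(i,1)=(i,g)$ for some $g\in\Gamma$. We say that the cycle has \emph{type} $(m,C)$, where $C$ is the conjugacy class of $g$. The numbers $a_{m,C}$ of cycles of each type determine the class of $w$. Its centralizer has order $\prod a_{m,C}!\,(mz_C)^{a_{m,C}}$, where $z_C:=r/|C|$.

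We work with left ideals, whereas \cite{Br} uses right ideals. The two choices give dual representations, and these are isomorphic over $\Q$.

\subsection{Free Lie algebras}
Let $V$ have as a basis the \emph{letters} $(i,\gamma)\in\Z_{\ge0}\times\Gamma$; we call $i$ the \emph{index}. Let $A=T(V)$ be the tensor Hopf algebra with primitive letters, let $\overline A=V\otimes A$ be its augmentation ideal, and let $L\subset A$ be the free Lie algebra.

For a space $Q$ built from $V$, let $Q[I]$ be the component in which each index of $I$ occurs once and no other index occurs. It is a $W_I$-representation. We abbreviate $Q[[n]]$ and $Q[[n]_0]$ to $Q[n]$ and $Q[n]_0$. Identifying $w$ with the word $w(1,1)\cdots w(n,1)$ gives $A[n]=\Q[W_n]$, and likewise $A[n]_0=\Q[W_{n+1}]$. Equivariant endomorphisms of these spaces are right multiplications.

Each $\gamma\in\Gamma$ acts on letters by right multiplication. This gives a Hopf automorphism of $A$, also written $\gamma$, which commutes with every $W_I$. Put
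\[
\Av:=\frac1r\sum_{\gamma\in\Gamma}\gamma,\qquad \fk:=L^\Gamma,\qquad \fm:=L\cap\ker\Av,\qquad B:=U(\fk)\subset A,
\]
so that $L=\fk\oplus\fm$. We write $S$ for the symmetric algebra, $z\cdot s$ for the adjoint action of $z$ on $s\in S(L)$, and $*$ for convolution of endomorphisms of $A$. We use three standard facts; see \cite[Ch.~1 and~3]{Re}.
\begin{enumerate}
\item[(L1)] (Poincar\'e--Birkhoff--Witt.) Symmetrization $\sym:S(L)\to A$ is bijective and commutes with the adjoint action. Multiplication $\sym(S\fm)\otimes B\to A$ is bijective.
\item[(L2)] The operator $\log_*\id$ is the identity on $L$ and kills $\sym(S^jL)$ for $j\ne1$.
\item[(L3)] Define $\delta:\overline A\to L$ on words by $\delta(x_1\cdots x_j)=[\cdots[x_1,x_2],\dots,x_j]$. Then $\delta(az)=[\delta(a),z]$ for $a\in\overline A$ and $z\in L$, and $\delta(y)=jy$ for $y\in L$ of degree $j$.
\end{enumerate}

A \emph{transversal} is a subset of $I\times\Gamma$ that projects bijectively to $I$. Let $\Lie[I]$ be the multilinear part of the free Lie algebra on $I$, and write $\Lie_n=\Lie[n]$. Then $L[I]$ is a sum of copies of $\Lie[I]$, one for each transversal, and $\Gamma$ permutes these copies freely. Hence
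\begin{equation}\label{eq:kind}
\fk[n]\cong\Ind_{\Gamma\times S_n}^{W_n}(1\otimes\Lie_n)\qquad(n\geq 1),
\end{equation}
with $\Gamma$ embedded diagonally.

\section{The Eulerian representations and their lifts}\label{sec:lifts}

\subsection{Idempotents in the Mantaci--Reutenauer algebra}
\begin{definition}
Define $\fg_k\in\Q[W_n]$ by requiring that
\[
\Phi_t:=\exp_*\Big(\log_*\id+\frac{t-1}{r}\sum_{\gamma\in\Gamma}\log_*\gamma\Big)
\]
act on $A[n]$ as right multiplication by $\sum_kt^k\fg_k$.
\end{definition}

The Mantaci--Reutenauer algebra is spanned by convolution products of homogeneous components of the maps $\gamma$, so it contains the $\fg_k$.

\begin{prop}\label{prop:G}
The elements $\fg_0,\dots,\fg_n$ form a complete family of orthogonal idempotents, and $G_n^{(k)}=\sym(S\fm\otimes S^k\fk)[n]$.
\end{prop}
\begin{proof}
We have $\log_*\gamma=\gamma\circ\log_*\id$. So the exponent in $\Phi_t$ is $\phi\circ\log_*\id$, where $\phi:L\to L$ is $t$ on $\fk$ and $1$ on $\fm$. For $y\in L$, the coproduct of $y^j$ is $\sum_i\binom ji y^i\otimes y^{j-i}$, and (L2) gives $\Phi_t(y^j)=\phi(y)^j$. Such powers span $A$. Therefore $\Phi_t$ acts as $t^k$ on $\sym(S\fm\otimes S^k\fk)$.
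\end{proof}

\begin{remark}
Let $\Gamma=\{1,\sigma\}$, and let $p$ be a signed composition. Convolve the operators $\frac12(\id\pm\sigma)\circ\log_*\id$, with the signs and in the degrees prescribed by $p$. The result is right multiplication by the element $I_p$ of \cite[\S6.1]{Br}. Expanding the exponential now shows that our $\fg_k$ are Brauner's. For $r=1$ they are the classical Eulerian idempotents.
\end{remark}

\subsection{The Whitehouse idempotents}
Let $B$ act on $S\fk$ through the adjoint action, and define
\[
D^{(k)}:=S^{k+1}\fk\,/\,\fk\cdot S^{k+1}\fk,\qquad E^{(k)}:=A\otimes_BS^k\fk,\qquad E:=\bigoplus_{k\ge0}E^{(k)}.
\]
By (L1), the rule
\[
\Theta(\sym(u)\otimes s):=\sym(us)\qquad(u\in S\fm,\ s\in S\fk)
\]
is a bijection $E\to A$. It identifies $E^{(k)}[n]$ with $G_n^{(k)}$. Note also that $V\otimes E^{(k)}=\overline A\otimes_BS^k\fk$. Define
\begin{align*}
\iota&:D^{(k)}\to V\otimes E^{(k)},& y_0y_1\cdots y_k&\mapsto\sum_{i=0}^k y_i\otimes\prod_{j\ne i}y_j,\\
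\pi&:V\otimes E^{(k)}\to D^{(k)},& a\otimes s&\mapsto\Av(\delta(a))\,s,
\end{align*}
where $y_i\in\fk$, $a\in\overline A$ and $s\in S^k\fk$.

\begin{lemma}\label{lem:split}
The maps $\iota$ and $\pi$ are well defined, and $\pi\iota=N\cdot\id$ on $D^{(k)}[N]$.
\end{lemma}
\begin{proof}
The space $S^{k+1}\fk$ is spanned by the powers $y^{k+1}$ with $y\in\fk$. For $z\in\fk$ we have $z\cdot y^{k+1}=(k+1)[z,y]y^k$, and the formula for $\iota$ sends $[z,y]y^k$ to
\[
[z,y]\otimes y^k+y\otimes z\cdot y^k=([z,y]+yz)\otimes y^k=zy\otimes y^k=z\otimes y\cdot y^k=0.
\]
So $\iota$ is well defined.

Next put $v=\Av\delta(a)$. Since $z$ is $\Gamma$-invariant, (L3) gives $\Av\delta(az)=[v,z]$. The images of $a\otimes z\cdot s$ and $az\otimes s$ therefore differ by $v(z\cdot s)+[z,v]s=z\cdot(vs)$, which is zero in $D^{(k)}$. So $\pi$ is well defined.

Finally, $\Av\delta(y_i)=\deg(y_i)\,y_i$ for homogeneous $y_i\in\fk$, and these degrees add up to $N$.
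\end{proof}

\begin{definition}
Use $1\otimes\Theta$ to identify $(V\otimes E)[n]_0$ with $A[n]_0=\Q[W_{n+1}]$. Let $\fw$ be the element whose right multiplication is the operator $\frac1{n+1}\iota\pi$.
\end{definition}

\begin{theorem}\label{thm:lift}
The element $\fw$ is idempotent and commutes with every $\fg_k$. Moreover $F_{n+1}^{(k)}\cong D^{(k)}[n]_0$, and the restriction of this representation to $W_n$ is $G_n^{(k)}$.
\end{theorem}
\begin{proof}
Right multiplication by $\fg_k\in\Q[W_n]$ acts on the last $n$ letters of a word in $A[n]_0$. It is therefore the projection onto $(V\otimes E^{(k)})[n]_0$. By Lemma~\ref{lem:split}, $\frac1{n+1}\iota\pi$ preserves each of these summands, and projects it onto a copy of $D^{(k)}[n]_0$. This proves everything but the statement about restriction.

Let $x$ be the letter $(0,1)$, and consider the $W_n$-equivariant map
\[
\kappa:E^{(k)}[n]\to D^{(k)}[n]_0,\qquad a\otimes s\mapsto\pi(xa\otimes s).
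\]
The target is spanned by products $\Av(y)s$ in which $y$ is a multilinear Lie monomial involving the index $0$. After applying an element of $\Gamma$ to $y$, we may assume that $y$ contains $x$. By the Jacobi identity, $y$ is then a linear combination of elements $\delta(xa)$. So $\kappa$ is surjective.

For injectivity, take the component of $\iota\kappa(a\otimes s)$ in $x\otimes E^{(k)}[n]$. The factors of $s$ do not involve the index $0$, so only the term $\Av\delta(xa)\otimes s$ contributes. The words of $\Av\delta(xa)$ that begin with $x$ add up to $\frac1rxa$. The component is thus $\frac1r\,x\otimes(a\otimes s)$, and $\kappa$ has a left inverse.
\end{proof}

\begin{example}
Take $n=1$. Let $\epsilon_0$, $\epsilon_1$ and $\epsilon_\Delta$ be the averages over the two coordinate copies and the diagonal copy of $\Gamma$ in $W_2$, and let $\tau$ be the transposition. Then $\fg_1=\epsilon_1$, $\fg_0=1-\epsilon_1$, and
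\[
\fw\fg_1=\tfrac12(1+\tau)\epsilon_0\epsilon_1,\qquad \fw\fg_0=\tfrac12(1-\tau)(\epsilon_\Delta-\epsilon_0\epsilon_1).
\]
For $r=2$ these generate the trivial and sign representations of $B_2$.
\end{example}

\subsection{A recursion}
Let $\partial:V\otimes E^{(k)}\to E^{(k)}$ be the map given by the left $A$-action. The following sequence is modeled on the norm sequence for cyclic words \cite[\S3.1]{Lo}.

\begin{prop}\label{prop:exact}
For $N\geq1$ and $k\ge0$ there is an exact sequence
\[
0\to D^{(k)}[N]\xrightarrow{\ \iota\ }(V\otimes E^{(k)})[N]\xrightarrow{\ \partial\ }E^{(k)}[N]\to D^{(k-1)}[N]\to0,
\]
where $D^{(-1)}[N]=0$.
\end{prop}
\begin{proof}
The cokernel of $\partial$ is $\Q\otimes_BS^k\fk=D^{(k-1)}$. The map $\iota$ is injective by Lemma~\ref{lem:split}. We have $\partial\iota=0$, because $y\otimes y^k=1\otimes y\cdot y^k=0$ in $E^{(k)}$.

Now sum over $k$. Both $(V\otimes E)[N]$ and $E[N]$ have dimension $|W_N|$, so the total kernel and the total cokernel of $\partial$ have the same dimension. That dimension is $\sum_k\dim D^{(k)}[N]$, which is the dimension of the total image of $\iota$. Hence $\ker\partial=\operatorname{im}\iota$.
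\end{proof}

\begin{cor}\label{cor:rec}
For $N\ge1$ we have $G_N^{(k)}\cong F_N^{(k-1)}\oplus\big(\overline P_N\otimes F_N^{(k)}\big)$, where $F_N^{(k)}=0$ unless $0\le k<N$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:lift}, $(V\otimes E^{(k)})[N]\cong\Ind_{W_{N-1}}^{W_N}G_{N-1}^{(k)}\cong P_N\otimes F_N^{(k)}$. Substitute this into Proposition~\ref{prop:exact} and cancel one copy of $F_N^{(k)}$.
\end{proof}

\subsection{Characters}
Let $R_e(C)$ be the number of $e$-th roots in $\Gamma$ of a given element of the class $C$. With $\mu$ the M\"obius function, put
\[
\nu_{m,C}(t):=\sum_{e\mid m}\mu(e)\,R_e(C)\,(t^{m/e}-1).
\]

\begin{theorem}\label{thm:char}
If $w\in W_N$ has $a_{m,C}$ cycles of type $(m,C)$ and $N\geq 1$, then
\[
\sum_kt^k\tr\big(w\mid F_N^{(k)}\big)=\frac1{t-1}\prod_{m,C}\ \prod_{i=0}^{a_{m,C}-1}\big(\nu_{m,C}(t)+i\,m\,z_C\big).
\]
In particular $\sum_kt^k\dim F^{(k)}_{n+1}=\prod_{i=1}^n(t+ir-1)$.
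\end{theorem}
\begin{proof}
We use the characteristic map of \cite[Ch.~I, App.~B]{Ma}:
\[
\ch Q=\sum_n\frac1{|W_n|}\sum_{w\in W_n}\tr(w\mid Q[n])\prod_{m,C}p_{m,C}^{\,a_{m,C}(w)}.
\]
Let $\phi$ be an endomorphism of a complex $\Gamma$-module $U$. Substituting $p_{m,C}=\tr(g\phi^m\mid U)$, with $g\in C$, turns $\ch Q$ into the graded trace of $\phi$ on $\bigoplus_n(Q[n]\otimes U^{\otimes n})_{W_n}$. It follows that $\ch$ is multiplicative, and that
\[
\sum_kt^k\ch S^kQ=\exp\sum_{j\ge1}\frac{t^j}j\psi_j(\ch Q),\qquad\text{where }\psi_j(p_{m,C})=p_{jm,C}.
\]

The Frobenius characteristic of $\Lie_n$ is $\frac1n\sum_{e\mid n}\mu(e)p_e^{n/e}$ \cite[Ch.~8]{Re}. If a permutation has all cycles of length $e$, then its product with the diagonal element $\gamma$ has all cycles of type $(e,[\gamma^e])$. So \eqref{eq:kind} gives
\[
\ch\fk=\sum_{e,C}\frac{\mu(e)R_e(C)}{e\,z_C}\log\frac1{1-p_{e,C}}.
\]
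Also $\ch(S\fm\otimes S\fk)=\ch A=(1-p_{1,\{1\}})^{-1}$. Hence
\[
\sum_kt^k\ch(S\fm\otimes S^k\fk)=\ch A\cdot\exp\sum_{j\geq1}\frac{t^j-1}{j}\psi_j(\ch\fk)
=\frac1{1-p_{1,\{1\}}}\prod_{m,C}(1-p_{m,C})^{-\nu_{m,C}(t)/(mz_C)}.
\]
Extract the coefficient belonging to $w$ and multiply by the order of its centralizer. This expresses $\sum_kt^k\tr(w\mid G_N^{(k)})$ as the double product in the theorem, except that the factor for the type $(1,\{1\})$ is $\prod_{i=1}^a(t-1+ir)$, where $a=a_{1,\{1\}}$. By Corollary~\ref{cor:rec}, it remains to divide by $t+\tr(w\mid\overline P_N)=t-1+ar$.
\end{proof}

For $r=1$, the formula for $G_N^{(k)}$ obtained in this proof goes back to Hanlon \cite{Ha}.

\section{The $d\ge3$ case}\label{sec:d3}

Let $\Gamma$ act on $M$ on the right. By the Lefschetz fixed point theorem, it preserves the orientation. Let $\X_I$ be the space of injective $\Gamma$-equivariant maps $p:I\times\Gamma\to M$, on which $W_I$ acts through the source. Then $\X_{n+1}=\X_{[n]_0}$, and $\ZZ_n$ is the subspace where $p(0,1)=*$.

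\subsection{Tools from topology}
\begin{prop}\label{prop:LH}
Restriction $H^{\mathrm{even}}\X_{n+1}\to H^*\ZZ_n$ is a $W_n$-equivariant ring isomorphism. For $N\ge1$ there are isomorphisms of $W_N$-representations
\begin{equation}\label{eq:toprec}
H^{(d-1)k}\ZZ_N\cong H^{(d-1)k}\X_N\oplus\big(\overline P_N\otimes H^{(d-1)(k-1)}\X_N\big).
\end{equation}
\end{prop}
\begin{proof}
For $N\ge1$, forgetting one index is a $W_N$-equivariant fiber bundle $\X_{N+1}\to\X_N$ \cite{Xi}. The fiber over $p$ is $M\setminus\operatorname{im}p$. By the long exact sequence of a pair, its reduced cohomology lies in degree $d-1$, and equals the kernel of
\[
P_N=H^d(M,M\setminus\operatorname{im}p)\to H^dM=\Q,
\]
which is $\overline P_N$. This identification uses only the orientation and the labels of the punctures. So the local system is trivial, and $W_N$ acts on it by permuting labels.

The bundle has a section. Indeed $M$ has a nowhere vanishing vector field, since $d$ is odd. Place the new point at a small distance from $p(1,1)$ in the direction of this field, with the distance depending continuously on $p$. The Serre spectral sequence has two rows, and the section makes it collapse. Thus
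\begin{equation}\label{eq:tower}
H^*\X_{N+1}\cong H^*\X_N\otimes(\Q\oplus\overline P_N)
\end{equation}
equivariantly, with $\overline P_N$ in degree $d-1$.

Now consider the tower $\X_{[n]_0}\to\X_{[n-1]_0}\to\dots\to\X_{\{0\}}=M$. At each stage, choose classes of degree $d-1$ that restrict to a basis of the reduced cohomology of the fiber. By the Leray--Hirsch theorem, the products of at most one class from each stage form a basis of $H^*\X_{n+1}$ over $H^*M$. Since $H^*M$ lies in degrees $0$ and $d$, they form a $\Q$-basis of $H^{\mathrm{even}}\X_{n+1}$. Applying Leray--Hirsch to the part of the tower over $*$ shows that they restrict to a basis of $H^*\ZZ_n$. This proves the first claim, and \eqref{eq:toprec} then follows from \eqref{eq:tower}.
\end{proof}

We also need Totaro's description of the Leray spectral sequence of a configuration space \cite[Thm.~1 and its proof]{To}; see Bibby--Gadish \cite{BG} for orbit configuration spaces in general. Let $X$ be an oriented $d$-manifold, and let $j:\Conf_n(X)\to X^n$ be the inclusion. Then, compatibly with $S_n$, the sheaf $R^qj_*\Q$ is a direct sum over the set partitions $J$ of $[n]$ with $q=(d-1)(n-|J|)$. The summand for $J$ is the constant sheaf on the diagonal $\prod_{b\in J}\Delta_b$ with stalk
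\[
\bigotimes_{b\in J}H^{(d-1)(|b|-1)}\Conf_b(\R^d).
\]
For odd $d\geq 3$, the factor indexed by $b$ is $\Lie[b]$, by F.~Cohen \cite{Co}.

\begin{prop}\label{prop:Z}
As $W_n$-representations, $H^{(d-1)k}\ZZ_n\cong G_n^{(n-k)}$.
\end{prop}
\begin{proof}
Put $M^\circ=M\setminus *\Gamma$ and $X=M^\circ/\Gamma$. The space $\ZZ_n$ is the preimage of $\Conf_n(X)$ under the covering $(M^\circ)^n\to X^n$. So the higher direct images for the inclusion $\ZZ_n\subset(M^\circ)^n$ are the pullbacks of the sheaves above.

A point of the preimage of $\Delta_b$ is an equivariant map $b\times\Gamma\to M^\circ$ whose image is one orbit. It is specified by a transversal together with the point to which that transversal is sent, and this pair is unique up to the diagonal action of $\Gamma$. The $E_2$ page of the Leray spectral sequence is therefore
\[
\bigoplus_J\ \bigotimes_{b\in J}\big(L[b]\otimes H^*M^\circ\big)^\Gamma,
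\]
where the factor indexed by $b$ is shifted up in degree by $(d-1)(|b|-1)$.

The group $H^*M^\circ$ is $\Q$ in degree $0$ and the augmentation ideal of $\Q[\Gamma]$ in degree $d-1$. The first summand contributes $\fk[b]$, in total degree $(d-1)(|b|-1)$. Since $(L[b]\otimes\Q[\Gamma])^\Gamma\cong L[b]$ as $W_b$-representations, the second contributes $\fm[b]$, in total degree $(d-1)|b|$.

All these degrees are even. So the spectral sequence collapses, and permuting blocks introduces no signs. We obtain $H^*\ZZ_n\cong(S\fm\otimes S\fk)[n]$, where a term with $n-k$ factors from $\fk$ has degree $(d-1)k$. Now apply Proposition~\ref{prop:G}.
\end{proof}

\subsection{Identifying the lifts}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lift} and Propositions~\ref{prop:LH} and~\ref{prop:Z} give the statements about idempotents, about $\ZZ_n$, and about restriction. Let $N=n+1$. By \eqref{eq:toprec}, Proposition~\ref{prop:Z} and Corollary~\ref{cor:rec},
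\[
H^{(d-1)k}\X_N\oplus\big(\overline P_N\otimes H^{(d-1)(k-1)}\X_N\big)\cong G_N^{(N-k)}\cong F_N^{(n-k)}\oplus\big(\overline P_N\otimes F_N^{(n-k+1)}\big).
\]
The two tensor products vanish when $k=0$. Induction on $k$ and cancellation give $H^{(d-1)k}\X_N\cong F_N^{(n-k)}$.

If $\Gamma\le SU_2=M$, then left translation commutes with the action of $W_{n+1}$. The composite $\ZZ_n\to\X_{n+1}\to\Y^3_{n+1}$ is a homeomorphism. So pullback identifies $H^*\Y^3_{n+1}$ with $H^{\mathrm{even}}\X_{n+1}$.
\end{proof}

\section{The $d=1$ case}\label{sec:d1}

We will use the following observation twice.

\begin{lemma}\label{lem:commute}
Suppose that $H\le W_{n+1}$ acts simply transitively on $[n]_0\times\Gamma$, and let $a\in\Q[W_n]$. If one of $a\W_H$ and $\W_Ha$ is invariant under $H$ on both sides, then $a\W_H=\W_Ha$.
\end{lemma}
\begin{proof}
We have $W_{n+1}=W_nH=HW_n$ and $H\cap W_n=1$. An element that is $H$-invariant on a given side is therefore determined by its coefficients on $W_n$. For both products, these are the coefficients of $a/|H|$.
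\end{proof}

\subsection{Colored descents and the Coxeter element}\label{sec:cox}
Let $\Gamma=\langle\zeta\rangle$. Write $w\in W_n$ as the word $(w_1,\zeta^{\varepsilon_1})\cdots(w_n,\zeta^{\varepsilon_n})$ with $0\le\varepsilon_i<r$, and put $(\varepsilon_{n+1},w_{n+1})=(0,n+1)$. Then $\des(w)$ counts the $i\in[n]$ with $(\varepsilon_i,w_i)>(\varepsilon_{i+1},w_{i+1})$ in lexicographic order. Define $c\in W_{n+1}$ by
\begin{equation}\label{eq:cox}
c(i,\gamma)=(i+1,\gamma)\quad(i<n),\qquad c(n,\gamma)=(0,\zeta\gamma).
\end{equation}
The group $\langle c\rangle$ acts simply transitively on $[n]_0\times\Gamma$.

The idea of the proof is to replace $\Theta$ by an identification that comes from twisted conjugation. For $r=2$, operators like the $\Psi_m$ below are studied by Pang \cite{Pa}.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}(1)]
Let $\sigma$ be the automorphism of $A$ given by $\zeta$. The rule
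\[
z\triangleright a:=za-a\,\sigma(z)\qquad(z\in L,\ a\in A)
\]
is a Lie algebra action, so it makes $A$ into a left $A$-module. It restricts to the adjoint action of $\fk$. Hence $\Theta'(a\otimes s):=a\triangleright\sym(s)$ defines a map of $A$-modules $E\to A$.

For $b\in\fm$ and $y\in\fk$, the element $\Theta'(b^j\otimes y^k)$ agrees with $(b-\sigma b)^jy^k$ up to lower terms in the Poincar\'e--Birkhoff--Witt filtration. Since $1-\sigma$ is invertible on $\fm$, the map $\Theta'$ is bijective. On $A[n]$, the automorphism $\Theta'\Theta^{-1}$ is right multiplication by a unit. This unit conjugates $\fg_k$ to the idempotent $\fd'_k$ that projects onto $\Theta'(E^{(k)}[n])$.

We claim that $\fd'_k=\fd_k$. For $m=rj+1$, put $\Psi_m:=\id*\,\sigma*\cdots*\sigma^{m-1}$. When we expand $\Psi_m(z\triangleright a)$, the $i$-th convolution factor contributes $\sigma^{i-1}(z)$ on its left and $-\sigma^i(z)$ on its right. The sum telescopes:
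\[
\Psi_m(z\triangleright a)=z\,\Psi_m(a)-\Psi_m(a)\,\sigma^m(z)=z\triangleright\Psi_m(a).
\]
Also $\Psi_m(y^k)=m^ky^k$ for $y\in\fk$. So $\Psi_m$ acts as $m^k$ on $\Theta'(E^{(k)})$, and it sends the identity word to $\sum_km^k\fd'_k$.

On the other hand, the coefficient of $w$ in $\Psi_m$ of the identity word counts the sequences $0\le f_1\le\dots\le f_n\le rj$ such that $f_i\equiv\varepsilon_i\pmod r$, and $f_i<f_{i+1}$ whenever $i<n$ and $w_i>w_{i+1}$. Write $f_i=rq_i+\varepsilon_i$. The conditions become $0\le q_1\le\dots\le q_n\le q_{n+1}:=j$, with strict inequality at each descent. There are $\binom{j+n-\des(w)}n$ solutions. Comparing with \eqref{eq:moy} proves the claim.

Finally, $1\otimes\Theta'$ and $\Theta'$ turn $\partial$ into the map $xa\mapsto xa-a\sigma(x)$ on $A[n]_0$, where $x$ is a letter. This is right multiplication by $1-c$, whose kernel is $\Q[W_{n+1}]\W_{\langle c\rangle}$. By Proposition~\ref{prop:exact}, that kernel is a direct sum of copies of the $D^{(k)}[n]_0$, the $k$-th of which lies in $\Q[W_{n+1}]\fd_k$. Thus right multiplication by $\fd_k$ preserves the kernel, and $\Q[W_{n+1}]\W_{\langle c\rangle}\fd_k\cong F^{(k)}_{n+1}$. In particular $\W_{\langle c\rangle}\fd_k$ is invariant under $c$ on both sides, and Lemma~\ref{lem:commute} gives the commutation.
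\end{proof}

\subsection{Colored cyclic Heaviside functions}
Let $\Gamma\le T:=U(1)\le SU_2$. The space $\Y^1_{n+1}\cong\ZZ^1_n$ has $r^nn!$ contractible components. For distinct $\alpha,\beta,\gamma\in[n]_0\times\Gamma$, define $y_{\alpha\beta\gamma}\in H^0\Y^1_{n+1}$ by
\[
y_{\alpha\beta\gamma}(p):=\begin{cases}1&\text{if $p(\alpha),p(\beta),p(\gamma)$ are in counterclockwise order},\\0&\text{otherwise.}\end{cases}
\]
We filter $H^*\Y^1_{n+1}=H^0\Y^1_{n+1}$ by degree in these functions.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}(2)]
We follow the method of \cite{Mo,MPY,Br}. Right translation by $T$ acts on $Y:=\Y^3_{n+1}$ and commutes with $W_{n+1}$. After normalizing $p(0,1)=1$, this action is conjugation. So $Y^T=\Y^1_{n+1}$, and every other point has stabilizer $\{\pm1\}$.

Since $H^*Y$ lies in even degrees, $H_T^*Y$ is free over $H^*_T(\mathrm{pt})=\Q[u]$, and its quotient by $u$ is $H^*Y$. By the localization theorem \cite[\S4]{Qu}, the restriction $H_T^*Y\to H^0(Y^T)[u]$ becomes an isomorphism after inverting $u$. By freeness it is injective. Write the image of $H^{2k}_TY$ as $\F_ku^k$. Then the $\F_k$ form an exhaustive, multiplicative, $W_{n+1}$-stable filtration of $H^0(Y^T)$, whose associated graded ring is $H^*Y$. We must show that this is the Heaviside filtration.

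The same discussion applies to $Y_0:=SU_2\backslash\Conf_3(SU_2)\simeq\mathbb S^2$. Its fixed set has two components, so there $\F_1$ contains every function. Evaluation at $\alpha,\beta,\gamma$ is a $T$-equivariant map $Y\to Y_0$. Hence $y_{\alpha\beta\gamma}\in\F_1$, and its class in $\F_1/\F_0=H^2Y$ is the pullback of a generator of $H^2Y_0$.

Take $\alpha=(0,1)$ and $\gamma=(i,1)$, and consider the fiber at the $i$-th stage of the tower in Proposition~\ref{prop:LH}. On that fiber, the evaluation map is the inclusion into $SU_2\setminus\{p(\alpha),p(\beta)\}\simeq Y_0$. As $\beta$ runs over $([i-1]_0\times\Gamma)\setminus\{\alpha\}$, the pulled back classes therefore form a basis of $H^2$ of the fiber. By the proof of that proposition, the classes of the $y_{\alpha\beta\gamma}$ generate the ring $H^*Y$. Induction on $k$ shows that $\F_k$ is spanned by the monomials of degree at most $k$ in these functions. The last claim follows from Theorem~\ref{thm:main}.
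\end{proof}

Restricting to $W_n$ gives the analog of \eqref{eq:B1} for $G(r,1,n)$.

\subsection{When the lifts form a permutation representation}
Let $\Gamma$ be arbitrary again, and put $N=n+1$. Call $w\in W_N$ \emph{uniform of type} $(m,C)$ if all its cycles have that type. Since $\nu_{m,C}(1)=0$, Theorem~\ref{thm:char} shows that the character of $F_N$ vanishes on elements that are not uniform. On a uniform element of type $(m,C)$ with $a=N/m$ cycles, its value is
\[
(a-1)!\,(mz_C)^{a-1}\,\eta_m(C),\qquad\text{where }\ \eta_m(C):=\nu_{m,C}'(1)=\sum_{e\mid m}\mu(e)\,\frac me\,R_e(C).
\]
Let $H\le W_N$ have order $rN$. By the formula for an induced character, $F_N\cong\Q[W_N/H]$ if and only if
\begin{equation}\label{eq:star}
\text{all elements of $H$ are uniform, and exactly $|C|\,\eta_m(C)$ have type $(m,C)$, for all $m\mid N$ and all $C$.}
\end{equation}

\begin{example}
If $\Gamma=\Z_2\times\Z_2$, then a transposition has trace $2-4=-2$ on $F_2$.
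\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Summing over $k$ shows that (b) implies (a).

\smallskip
\emph{(a) implies (b).} The restriction of $F_N$ to $W_n$ is the regular representation. So $W_n$ acts simply transitively on the permutation basis. Hence $F_N\cong\Q[W_N]\W_H$ for a subgroup $H$ with $W_N=W_nH$ and $W_n\cap H=1$. Equivalently, $H$ acts simply transitively on $[n]_0\times\Gamma$.

The map $a\mapsto a\W_H$ identifies $\Q[W_n]$ with $\Q[W_N]\W_H$. The projections onto the summands $F_N^{(k)}$ therefore send $\W_H$ to $\fe_k\W_H$, for a complete family of orthogonal idempotents $\fe_k\in\Q[W_n]$. These projections are $W_N$-equivariant, so $\fe_k\W_H$ is also left $H$-invariant. Now apply Lemma~\ref{lem:commute}.

\smallskip
\emph{(c) implies (a).} Let $H=\Gamma'\times\Z_{sN}$, which contains $\Gamma$ with quotient $\Z_N$. Identify $H$ with $[n]_0\times\Gamma$ as a right $\Gamma$-set, so that left multiplication embeds $H$ in $W_N$. The group $H$ is generated by $\Gamma$ and central elements. So an element $h$ of order $m$ modulo $\Gamma$ is uniform of type $(m,[h^m])$.

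For $l\mid N$, let $H_l=\Gamma'\times\Z_{sl}$. The map $h\mapsto h^l$ is $l$-to-one from $H_l$ onto $\Gamma$. Hence, for $e\mid m$ and $g\in C$, the equation $h^m=g$ has $\frac meR_e(C)$ solutions in $H_{m/e}$. By M\"obius inversion, exactly $\eta_m(C)$ solutions have order $m$ modulo $\Gamma$. This is \eqref{eq:star}.

\smallskip
\emph{(a) implies (c).} Take $H$ as in the proof that (a) implies (b). It satisfies \eqref{eq:star}. By uniformity, an element of $H$ that fixes one index fixes all of them. So the kernel of $H\to S_N$ is the stabilizer of $\{0\}\times\Gamma$. It acts simply transitively on that set, and we identify it with $\Gamma$ through this action.

Fix a prime $p\mid N$. By \eqref{eq:star}, the number of elements of $H$ of order $p$ modulo $\Gamma$ is
\[
\sum_C|C|\,(p-R_p(C))=(p-1)r.
\]
Thus $H/\Gamma$ has a unique subgroup of order $p$. Let $K\le H$ be its preimage. The number of $h\in K$ with $h^p\in C$ is $|C|\eta_p(C)+|C|R_p(C)=p|C|$. Conjugating by $\Gamma$, we see that every element of $\Gamma$ has exactly $p$ $p$-th roots in $K$.

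All $p$-th powers in $K$ lie in $\Gamma$. So for every $j$, the equation $h^{p^j}=1$ has at most $p^j$ solutions in $K$. It follows that $K$ has a unique Sylow $p$-subgroup $K_p$, and that $K_p$ is cyclic.

Let $g\in K$ have order prime to $p$, so that $g\in\Gamma$. Each $p$-th root of $g$ is the product of a fixed power of $g$ and an element $h$ with $h^p=1$ that commutes with $g$. There is more than one root, so $g$ centralizes an element of order $p$ in $K_p$. An automorphism of a cyclic $p$-group is trivial if it has order prime to $p$ and fixes such an element. Hence $g$ centralizes $K_p$. As $K$ is generated by $K_p$ and such elements $g$, the subgroup $K_p$ is central in $K$.

We have shown that the Sylow $p$-subgroup of $\Gamma$ is cyclic and central for every prime $p\mid N$. The product of these subgroups is a central cyclic Hall subgroup. By the Schur--Zassenhaus theorem it has a complement $\Gamma'$, which gives (c).

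\smallskip
Finally, cyclic groups satisfy (c) for every $n$, while (c) for $n+1=r$ forces $\Gamma'=1$.
\end{proof}

\section{Connection to spaces of trees}\label{sec:trees}

\subsection{The top lift}
In Type $A$, Robinson--Whitehouse \cite{RW} found the top lift in the homology of a space of trees. Assume now that $r,N\ge2$. Let $\Pi_N^\Gamma$ be the poset, under refinement, of $\Gamma$-stable set partitions of $[N]\times\Gamma$ whose blocks are permuted freely by $\Gamma$. Hultman \cite{Hu} showed that $\Pi_N^\Gamma\setminus\hat0$ is homotopy equivalent to a wedge of $(N-2)$-spheres. Delucchi \cite{De} showed that its order complex subdivides Hultman's complex of $\Gamma$-symmetric phylogenetic trees.

\begin{prop}\label{prop:tree}
With $\sgn$ pulled back from $S_N$, we have $F_N^{(0)}\cong\sgn\otimes\widetilde H_{N-2}(\Pi_N^\Gamma\setminus\hat0)$.
\end{prop}
\begin{proof}
By (L1), $0\to\overline A\to A\to\Q\to0$ is a resolution by free right $B$-modules, so $H_i(\fk)=0$ for $i\ge2$. Also $H_1(\fk)=D^{(0)}$. The Chevalley--Eilenberg complex then gives the equality of virtual representations
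\[
F_N^{(0)}=\sum_{i\ge1}(-1)^{i-1}(\Lambda^i\fk)[N].
\]

Let $x\in\Pi^\Gamma_N$ have $i$ orbits of blocks, and let $J$ be the induced partition of $[N]$. Projection identifies $[\hat0,x]$ with the interval $[\hat0,J]$ in the ordinary partition lattice. The reduced homology of $(\hat0,J)$ lies in degree $N-i-2$. As a representation of the stabilizer of $J$, its tensor product with $\sgn$ is the summand of $(\Lambda^i\Lie)[N]$ indexed by $J$; see \cite[\S1]{Su}. Here $J=\hat0$ contributes the trivial representation in degree $-2$.

Let $WH_i$ be the sum of these homology groups over all $x$ with $i$ orbits of blocks. By \eqref{eq:kind}, $\sgn\otimes WH_i\cong(\Lambda^i\fk)[N]$. Now sort the chains of $\Pi_N^\Gamma\setminus\hat0$ by their largest element and apply the Hopf trace formula, as in \cite{Su}. This gives $\widetilde H_{N-2}(\Pi_N^\Gamma\setminus\hat0)=\sum_i(-1)^{i-1}WH_i$, and the two alternating sums agree after tensoring with $\sgn$.
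\end{proof}

\subsection{Further questions}
\begin{enumerate}
\item For $\Gamma\le SU_2$, the action of $W_{n+1}$ on $H^*\ZZ_n$ comes from an action on the space $\ZZ_n$. For other groups we construct it only on the cohomology ring. Is there a natural finite-dimensional space that realizes it?
\item The generators $y_{\alpha\beta\gamma}$ are particular to cyclic groups. What is a $W_{n+1}$-symmetric presentation of $H^{\mathrm{even}}\X_{n+1}$ for general $\Gamma$?
\item Is there a combinatorial rule for the multiplicities of the irreducible representations in $F^{(k)}_{n+1}$?
\end{enumerate}

\end{document}
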